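\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[square,authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\bX}{\overline{X}}
\newcommand{\bA}{\overline{A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Integrable Dirac structures in nonequilibrium thermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
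\maketitle

\begin{abstract}
Gay-Balmaz and Yoshimura wrote the evolution equations of a simple thermodynamic system as a Dirac dynamical system. Their Dirac structures are not integrable once friction is present. In this paper we determine when integrability can be achieved. On the thermodynamic phase space it always can. A discrete system with any number of entropies is Hamiltonian, with its energy as Hamiltonian, for a symplectic form on the open region swept out by its solutions. This form is the canonical one for reversible systems, and the Dirac structure of Gay-Balmaz and Yoshimura is its initial value. On the state space there is an obstruction, which we identify exactly. Near a stable family of equilibria parametrized by the energy, an integrable Dirac formulation exists if and only if the relaxation to equilibrium is the same at all energies, up to a change of coordinates and of the unit of time. This criterion holds in every dimension, needs no nonresonance hypothesis, and is decided by a finite jet. It fails for a loaded piston with constant friction coefficient.
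\end{abstract}

\tableofcontents

\section{Introduction}\label{Sec_1}

The geometry of a conservative mechanical system rests on two properties of the canonical two-form. Its skew-symmetry gives conservation of energy. Its closedness, or equivalently the Jacobi identity, makes it invariant under the flow and gives Hamilton's principle. For the Dirac structures of \citet{Co1990}, the corresponding properties are isotropy and integrability.

Starting from their variational formulation \citep{GBYo2017}, \citet{GBYo2018} proved that the equations of a simple isolated thermodynamic system form a Dirac dynamical system, generated by the generalized energy, the Lagrangian, or the Hamiltonian. They later treated simple open systems \citep{GBYo2020} and port-Lagrangian systems \citep{YoGB2019}. Degenerate Lagrangians and interconnected non-simple systems were studied variationally in \citet{YoGB2022} and \citet{GBYo2023}. The Dirac structures of this theory are \emph{almost} Dirac structures: only isotropy is retained, and integrability is explicitly set aside in \citet[\S1]{GBYo2020}. In fact the structures of \citet{GBYo2018} are never integrable in the presence of friction, see Proposition \ref{never}.

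\medskip

\textit{We show that their Hamilton-Dirac and Lagrange-Dirac theorems hold with an integrable Dirac structure on the thermodynamic phase space, for simple and non-simple systems alike. We also give a necessary and sufficient condition for them to hold with an integrable Dirac structure on the state space, in the basin of stable equilibrium.}

\paragraph{Discrete thermodynamic systems.}
Let $Q$ be the mechanical configuration manifold, of dimension $n\ge0$. Let $s=(s_1,\dots,s_r)$ range over an open set $O\subset\R^r$. The $s_A$ are entropies, mole numbers or extents of reaction, and $s_1$ is an entropy. The \emph{state space} is $N=T^*Q\times O$, and the energy $H(q,p,s)$ has positive temperature $T:=\partial H/\partial s_1>0$. We consider the evolution equations
\begin{equation}\label{system}
\dot q=\frac{\partial H}{\partial p},\qquad \dot p=-\frac{\partial H}{\partial q}+F,\qquad \dot s_A=J_A,
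\end{equation}
where the friction force $F(q,p,s)\in T_q^*Q$ and the fluxes $J_A(q,p,s)$ obey the first law
\begin{equation}\label{firstlaw}
\Big\langle F,\frac{\partial H}{\partial p}\Big\rangle+J_A\frac{\partial H}{\partial s_A}=0 .
\end{equation}
Repeated indices are summed, and all objects are smooth unless stated otherwise. We write $X$ for the vector field \eqref{system}, so that $X(H)=0$. The \emph{thermodynamic phase space} is $T^*\cQ$, where $\cQ=Q\times O$.

For $r=1$, $s_1=S$, these are the simple systems of \citet{GBYo2018} whose Lagrangian is hyperregular in the mechanical variables. For $r>1$ they include heat conduction, diffusion and chemical reactions. Open systems reduce to this form by Remark \ref{open}.

\paragraph{Main results.}
Theorem \ref{thmA} constructs a symplectic form $\omega$ on an open subset of $T^*\cQ$ to which every maximal solution of \eqref{system} lifts. The lifted dynamics is Hamiltonian for $\omega$, with Hamiltonian $H$, and satisfies a variational principle without constraints. The form $\omega$ is uniquely determined by its initial value, and it is canonical when $F=0$ and $J=0$.

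The principal result, Theorem \ref{thmB}, decides whether the extra variables can be dispensed with. Suppose that there is a linearly stable equilibrium $e(E)$ at each energy $E$ of an interval. On each energy level, choose the unit of time so that the linearization has trace $-1$. Then an integrable Dirac formulation exists near these equilibria if and only if the rescaled vector fields on the different levels are smoothly conjugate near $e(E)$. In that case a Poisson structure exists on the whole basin of attraction. Without resonances, the condition is just that the rescaled linearizations are similar. No assumption is made on the form of the Dirac structure or of its generating function.

\paragraph{Earlier work on Hamiltonization.}
Transporting a symplectic form along the flow is the classical idea of the Lie-Koenigs theorem; see \citet{Wh1937}, \citet{Pe1992}, and, for linear dissipative systems, \citet{KuLySh2005}. Theorem \ref{thmA} uses this idea with the thermal displacement as a clock. This yields an autonomous system, with the energy as Hamiltonian and with the canonical reversible limit.

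\citet{Ho1996} showed that a first integral and a symmetry $Y$ of a vector field $X$ produce a Poisson structure $X\wedge Y$. \citet{AGRV2022} give necessary and sufficient conditions for $X$ to be Hamiltonian for a Poisson structure of this particular form. Theorem \ref{thmB} contains a converse to Hojman's construction: near stable equilibria, \emph{every} integrable Dirac formulation produces such a symmetry. We obtain it from the modular vector field of \citet{We1997}. In dimension three the mechanism is the phenomenon of \citet{Ku1964}, see \citet{DuZu2005}. The passage from a finite jet to a germ follows the ideas of \citet{St1957} on contractions.

\paragraph{Example.}
Consider a perfect gas under a piston with constant load and friction coefficient $\lambda>0$. An integrable Dirac formulation in the variables $(x,p,S)$ requires $T\lambda^2$ to be constant along the equilibria. It therefore does not exist for constant $\lambda$. For $\lambda=\lambda_0T^{-1/2}$ it exists and is explicit.

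\paragraph{Plan of the paper.}
In \S\ref{Sec_2} we prove the criterion for an abstract class of relaxing systems. In \S\ref{Sec_3} we construct the symplectic form on the thermodynamic phase space. In \S\ref{Sec_4} we apply the criterion on the state space of simple systems. In \S\ref{Sec_5} we treat the piston, heat conduction and chemical reactions.

\paragraph{Dirac structures and integrability.}
A \emph{Dirac structure} on a manifold $N$ is a subbundle $D\subset TN\oplus T^*N$ which equals its orthogonal for the pairing $\langle\alpha,w'\rangle+\langle\alpha',w\rangle$. It is \emph{integrable} if its sections are closed under the bracket
\begin{equation}\label{bracket}
[(W,\alpha),(W',\alpha')]=\big([W,W'],\ \mathcal L_W\alpha'-\ii_{W'}\dd\alpha\big).
\end{equation}
The graph $D_\omega=\{(w,\ii_w\omega)\}$ of a two-form is integrable if and only if $\dd\omega=0$. The graph $\{(\pi^\sharp\alpha,\alpha)\}$ of a bivector, where $\pi^\sharp\alpha=\pi(\cdot,\alpha)$, is integrable if and only if $\pi$ is Poisson; see \citet{Co1990}. The space $D(x)$ is the graph of a bivector exactly when $D(x)\cap T_xN=0$.

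A \emph{Dirac formulation} of a vector field $X$ is a pair $(D,K)$, with $K$ a smooth function, such that the solutions of
\begin{equation}\label{DDS}
\big(\dot x(t),\dd K(x(t))\big)\in D(x(t))
\end{equation}
are exactly the integral curves of $X$. We call it integrable if $D$ is integrable.

\section{A class of relaxing systems and its integrable Dirac formulations}\label{Sec_2}

In this section $N$ is any manifold of dimension $m+1\ge2$, $H$ is a function on $N$, and $X$ is a vector field with $X(H)=0$ and flow $\phi_t$. We first solve two linear equations near a stable equilibrium. We then extract a symmetry from an integrable Dirac formulation, and deduce the criterion.

\subsection{Stable branches of equilibria}

\paragraph{Setting.}
A \emph{stable branch} is a smooth curve $e:I\to N$, on an open interval $I$, with the following properties for all $E\in I$:
\begin{itemize}
\item $H(e(E))=E$ and $X(e(E))=0$;
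\item the linearization $A(E)$ of $X$ on $\ker\dd H(e(E))$ has all its eigenvalues in the open left half-plane.
\end{itemize}
Its \emph{basin} $\cB$ is the set of $x\in H^{-1}(I)$ such that $\phi_t(x)\to e(H(x))$ as $t\to+\infty$. We put
\[
\gamma(E):=-\tr A(E)>0,\qquad \bX:=\frac{X}{\gamma(H)},\qquad \bA(E):=\frac{A(E)}{\gamma(E)} .
\]
The field $\bX$ has the same stable branch and the same basin as $X$. We denote its flow by $\bar\phi_t$, and the germ at $e(E)$ of its restriction to $H^{-1}(E)$ by $\bX_E$.

\paragraph{Boxes.}
Fix $E_1\in I$. Near $e(E_1)$ take coordinates $(E,y)\in\R\times\R^m$ in which $H=E$ and the branch is $\{y=0\}$. Then $X=f(E,y)\cdot\partial_y$ with $f(E,0)=0$. Choose $0<a<b$ such that $-b<\re\mu<-a$ for each eigenvalue $\mu$ of $A(E_1)$. Take the inner product given by a real Jordan basis of $A(E_1)$, scaled to make the nilpotent part small. Then
\begin{equation}\label{box}
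-b|u|^2\le\langle\partial_yf(E,y)u,u\rangle\le-a|u|^2,\qquad u\in\R^m,
\end{equation}
on $I_1\times B$, for a small open interval $I_1\ni E_1$ and a small open ball $B$ centered at $0$. We take $I_1\times B$ relatively compact in the chart and call it a \emph{box}.

By \eqref{box} a box is forward invariant. Writing $\phi_t(E,y)=(E,y_t(E,y))$, we have
\begin{equation}\label{decay}
e^{-bt}|y|\le|y_t|\le e^{-at}|y|,\qquad t\ge0 .
\end{equation}
In particular $\cB$ is open.

\begin{lemma}\label{analysis}
The following statements hold in a box.
\begin{itemize}
\item[\rm(a)] As $t\to+\infty$, the Jacobian matrix of $\phi_t$ converges uniformly to $\operatorname{diag}(1,0,\dots,0)$.
\item[\rm(b)] Let $h$ be smooth near the closure of the box and vanish on $\{y=0\}$. Then $X(u)=h$ has a smooth solution $u$.
\item[\rm(c)] Let $(k+1)a>b$. Let $R=R(E,y)\cdot\partial_y$ be smooth near the closure of the box, with $R=O(|y|^{k+1})$. Then $[X,V]=R$ has a smooth solution $V=V(E,y)\cdot\partial_y$.
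\end{itemize}
\end{lemma}

\begin{proof}
Put $\Psi_t=(\partial_yy_t)^{-1}$. We claim that for every multi-index $\alpha$ in the variables $(E,y)$ there are constants $C,l$ such that
\begin{equation}\label{estimates}
|\partial^\alpha y_t|\le C(1+t)^le^{-at},\qquad \|\partial^\alpha\Psi_t\|\le C(1+t)^le^{bt},\qquad t\ge0 .
\end{equation}
By \eqref{box}, the propagator of $\dot u=\partial_yf(E,y_t)u$ from time $t'$ to time $t\ge t'$ has norm at most $e^{-a(t-t')}$. Its inverse has norm at most $e^{b(t-t')}$. Together with \eqref{decay} this settles $\alpha=0$.

For $\alpha\neq0$, the function $\partial^\alpha y_t$ solves the same linear equation with a forcing term. Each summand of the forcing is either $\partial_E^jf(E,y_t)=O(|y_t|)$, or a bounded coefficient times a nonempty product of lower order derivatives of $y_t$. The first estimate follows by induction and variation of constants. It shows that all derivatives of $\partial_yf(E,y_t)$ are bounded uniformly in $t$. Differentiating $\dot\Psi_t=-\Psi_t\,\partial_yf(E,y_t)$ then gives the second estimate in the same way.

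Statement (a) follows from the first estimate. For (b) and (c) set
\[
u=-\int_0^\infty h\circ\phi_t\,dt,\qquad V=-\int_0^\infty\phi_t^*R\,dt,\qquad \phi_t^*R=\big(\Psi_tR(E,y_t)\big)\cdot\partial_y .
\]
By Taylor's formula, $h=\sum_{|\nu|=1}y^\nu h_\nu$ and $R=\sum_{|\nu|=k+1}y^\nu R_\nu$ with smooth coefficients. By \eqref{estimates}, every derivative of the first integrand is $O((1+t)^le^{-at})$, and every derivative of the second is $O((1+t)^le^{(b-(k+1)a)t})$, for some $l$. So $u$ and $V$ are smooth. Finally, $\mathcal L_X$ acts on each integrand as $d/dt$, which gives $X(u)=h$ and $[X,V]=R$.
\end{proof}

\subsection{The symmetry carried by an integrable Dirac formulation}

In the next two lemmas, $(D,K)$ is an integrable Dirac formulation of $X$ on a neighborhood of $e(I)$. The bundle $D$ is only assumed to be of class $C^2$.

\begin{lemma}\label{poisson}
We have $D(e(E))=\{0\}\oplus T^*_{e(E)}N$ for all $E\in I$. Near the branch, $D$ is the graph of a Poisson tensor $\pi$ that vanishes on the branch and satisfies $\pi^\sharp\dd K=X$ and $\mathcal L_X\pi=0$.
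\end{lemma}

\begin{proof}
We work in a box. An integral curve of $X$ passes through each point, so $(X,\dd K)$ is a section of $D$. By \eqref{bracket}, the bracket with this section is the Lie derivative $\mathcal L_X$. Hence a local frame $\sigma_i$ of $D$ satisfies $\mathcal L_X\sigma_i=c_{ij}\sigma_j$ with continuous $c_{ij}$. The vectors $(\phi_t^*\sigma_i)(x)$ then solve a linear system of differential equations, and their span is constant. Thus the flow preserves $D$.

The set $G$ of points where $D\cap TN=0$ is open, and we claim that it is dense. Otherwise $D\cap TN\ne0$ on some open set. Near a point of this set where its dimension is minimal, $D\cap TN$ is a subbundle, so it has a nowhere vanishing section $W$. The integral curves of $X+W$ solve \eqref{DDS} and are not integral curves of $X$. This is a contradiction.

For $x\in G$, the space $D(x)$ is the graph of a bivector $\pi_x$. By invariance, $D(\phi_t(x))$ is the graph of $\phi_{t*}\pi_x$. A linear map of rank one annihilates all bivectors, so Lemma \ref{analysis}(a) gives $\phi_{t*}\pi_x\to0$. By continuity, $D(e(H(x)))=\{0\}\oplus T^*_{e(H(x))}N$. Since $H(G)$ is dense in $I_1$, the same holds at $e(E)$ for all $E\in I_1$. So $G$ contains the branch, and the remaining statements follow.
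\end{proof}

\begin{lemma}\label{modular}
Near each point of the branch there is a $C^1$ vector field $Y$ with
\begin{equation}\label{symmetry}
Y(H)=1,\qquad [Y,\bX]=0 .
\end{equation}
If $D$ is smooth, so is $Y$.
\end{lemma}

\begin{proof}
Take a box on which $D$ is the graph of $\pi$, and write $X_h=\pi^\sharp\dd h$. Since $X(K)=X_K(K)=0$ and every orbit converges to the branch, $K=\chi(H)$ for a smooth function $\chi$.

Let $\dv_0$ denote the divergence for the coordinate volume form. The function $\dv_0X+\gamma(H)$ vanishes on $\{y=0\}$. By Lemma \ref{analysis}(b) there is $u$ with $X(u)=-\dv_0X-\gamma(H)$. For the coordinate volume form multiplied by $e^u$ we then have
\begin{equation}\label{div}
\dv X=-\gamma(H).
\end{equation}

Define the modular vector field $Z$ by $Z(h)=\dv X_h$. The second derivatives of $h$ cancel by skew-symmetry, so $Z$ is a vector field, with components $e^{-u}\partial_i(e^u\pi^{ij})$. It is $C^1$, and it is smooth if $\pi$ is. Taking $h=K$ in the definition and using \eqref{div}, we find
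\[
\chi'(H)\,Z(H)=-\gamma(H).
\]
In particular $\chi'$ never vanishes.

From $\mathcal L_X\pi=0$ we get $[X,X_h]=X_{X(h)}$. We take the divergence of both sides and use $\dv[X,X_h]=X(\dv X_h)-X_h(\dv X)$. This yields
\[
Z(X(h))=X(Z(h))+\gamma'(H)\,X_h(H).
\]
Moreover $\chi'(H)X_h(H)=X_h(K)=-X(h)$. Therefore $[Z,X]=-(\gamma'/\chi')(H)\,X$.

Put $Y=-(\chi'/\gamma)(H)\,Z$. Then $Y(H)=1$. Since $X$ annihilates functions of $H$,
\begin{equation}\label{YX}
[Y,X]=\frac{\gamma'}{\gamma}(H)\,X .
\end{equation}
Given $Y(H)=1$, this is equivalent to $[Y,\bX]=0$.
\end{proof}

\subsection{The criterion}

Fix $E_0\in I$. Let $\mu_1,\dots,\mu_m$ be the eigenvalues of $A(E_0)$, and put
\begin{equation}\label{k}
k:=\left\lfloor\frac{\max_i|\re\mu_i|}{\min_i|\re\mu_i|}\right\rfloor\ge1 .
\end{equation}
Two germs of vector fields at a zero have \emph{equivalent $k$-jets} if a local diffeomorphism takes one to the other, up to terms vanishing to order $k+1$.

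\begin{theorem}\label{thmB}
Consider a vector field $X$ with a first integral $H$ and a stable branch $e:I\to N$ with basin $\cB$. Then the following statements are equivalent:
\begin{itemize}
\item[\rm(i)] $X$ has an integrable Dirac formulation on some neighborhood of $e(I)$.
\item[\rm(ii)] The germs $\bX_E$, $E\in I$, are all smoothly conjugate.
\item[\rm(iii)] The $k$-jets of the germs $\bX_E$, $E\in I$, are all equivalent.
\item[\rm(iv)] There is a vector field $Y$ on $\cB$ with $Y(H)=1$ and $[Y,\bX]=0$.
\item[\rm(v)] There is a Poisson structure on $\cB$ for which $X$ is the Hamiltonian vector field of $H$.
\end{itemize}
Moreover, every Poisson structure as in {\rm(v)} vanishes on $e(I)$, and one of them is $X\wedge Y$. If {\rm(i)} holds with a Dirac structure that is only of class $C^2$, then the linear maps $\bA(E)$ are still all similar.
\end{theorem}

\begin{proof}
\emph{(i) $\Rightarrow$ (ii).} Let $Y$ be given by Lemma \ref{modular}, and let $\psi_\tau$ be its local flow. By \eqref{symmetry}, $\psi_\tau$ maps the level $E$ to the level $E+\tau$ and commutes with $\bar\phi_t$. It thus sends the fixed point $e(E)$ to a fixed point, which by \eqref{decay} is $e(E+\tau)$. So $\psi_\tau$ conjugates $\bX_E$ to $\bX_{E+\tau}$. Each conjugacy class is therefore open in the interval $I$, and there is only one class.

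If $D$ is only $C^2$, then $\psi_\tau$ is still $C^1$. Differentiating the commutation relation at $e(E)$ shows that the derivative of $\psi_\tau$ conjugates $e^{t\bA(E)}$ to $e^{t\bA(E+\tau)}$ for all small $t$. This proves the last assertion of the theorem.

\smallskip
\emph{(ii) $\Rightarrow$ (iii)} is clear.

\smallskip
\emph{(iii) $\Rightarrow$ (iv).} Fix $E_1\in I$ and write $\bX=\bar f(E,y)\cdot\partial_y$ near $e(E_1)$. The invertible $k$-jets of maps $(\R^m,0)\to(\R^m,0)$ form a Lie group $G_k$. It acts smoothly on the finite dimensional space of $k$-jets of vector fields vanishing at $0$. The $k$-jets $j(E)$ of $\bar f(E,\cdot)$ form a smooth curve in this space, contained in one orbit.

The orbit of a smooth Lie group action is an initial submanifold: a smooth map with values in the orbit is smooth as a map into the quotient of the group by the stabilizer \citep[\S5]{KoMiSl1993}. Using a local section of this quotient, we obtain a smooth curve $g(E)\in G_k$ with $j(E)=g(E)\cdot j(E_1)$ near $E_1$. We represent $g(E)$ by a polynomial map and use it to change the coordinates $y$ on the level $E$. In the new coordinates,
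\[
\bar f(E,y)=\bar f(E_1,y)+O(|y|^{k+1}),\qquad\text{hence}\qquad R:=[\partial_E,\bX]=O(|y|^{k+1}).
\]

Since $k\ge1$, the maps $\bA(E_1)$ and $\bA(E_0)$ have the same spectrum. By \eqref{k} we can choose a box for $\bX$ with $(k+1)a>b$. Lemma \ref{analysis}(c), applied to $\bX$, gives a field $V$ tangent to the energy levels with $[\bX,V]=R$. Then $Y_1=\partial_E+V$ satisfies \eqref{symmetry} on the box $I_1\times B$.

We extend $Y_1$ to $\cB\cap H^{-1}(I_1)$ by $Y_1(x)=(\bar\phi_t^*Y_1)(x)$, where $t$ is so large that $\bar\phi_t(x)$ lies in the box. The result is independent of $t$, because the box is forward invariant and $[\bX,Y_1]=0$ there. The same $t$ serves for all points near $x$, so the extension is smooth, and it satisfies \eqref{symmetry}.

Finally, cover $I$ by such intervals $I_j$ and take a partition of unity $\rho_j$ subordinate to them. The functions $\rho_j(H)$ are first integrals, so $Y=\sum_j\rho_j(H)Y_j$ satisfies \eqref{symmetry} on $\cB$.

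\smallskip
\emph{(iv) $\Rightarrow$ (v).} This is the construction of \citet{Ho1996}. Put $\pi=X\wedge Y$. The Schouten bracket $[\pi,\pi]$ is a constant multiple of $X\wedge Y\wedge[X,Y]$, which vanishes by \eqref{YX}. Also $\pi^\sharp\dd H=Y(H)X-X(H)Y=X$.

\smallskip
\emph{(v) $\Rightarrow$ (i).} Take the graph of the Poisson structure and $K=H$. By Lemma \ref{poisson}, the Poisson structure vanishes on $e(I)$.
\end{proof}

\begin{corollary}\label{linear}
Suppose that there is no relation $\mu_i=\sum_j\nu_j\mu_j$ with integers $\nu_j\ge0$ and $\sum_j\nu_j\ge2$. Then {\rm(i)--(v)} hold if and only if the maps $A(E)/\tr A(E)$, $E\in I$, are all similar. If the $\mu_i$ are also distinct, this means that the spectrum of $A(E)/\tr A(E)$ does not depend on $E$.
\end{corollary}

\begin{proof}
Similarity is necessary by (iii). If it holds, then every $\bA(E)$ is nonresonant. By Poincar\'e's theorem, a vector field with nonresonant linear part is formally equivalent to its linear part \citep[\S22]{Ar1988}. So each $k$-jet is equivalent to $\bA(E_0)$, and (iii) holds.
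\end{proof}

The next two statements show that the obstruction sits at the equilibria, and that the regularity $C^2$ in Theorem \ref{thmB} cannot be lowered to $C^{1,\alpha}$ with $\alpha<1$.

\begin{proposition}\label{away}
For every stable branch there is a continuous bivector $\pi$ on $\cB$ with $\pi^\sharp\dd H=X$ which is smooth and Poisson on $\cB\setminus e(I)$.
\end{proposition}

\begin{proof}
Take a box $I_1\times B$ for $\bX$, and let $C=I_1\times\{|y|=\varepsilon\}$ lie inside it. By \eqref{box}, each nonconstant orbit in $\cB\cap H^{-1}(I_1)$ crosses $C$ exactly once, and transversally. Transport $\partial_E|_C$ by $\bar\phi_t$. This gives a smooth solution $Y_1$ of \eqref{symmetry} off the branch. At $\bar\phi_t(E,y)$, with $(E,y)\in C$ and $t\geq0$, it equals $\partial_E+\partial_Ey_t\cdot\partial_y$. By \eqref{decay} and \eqref{estimates}, $Y_1$ extends continuously to the branch by $\partial_E$. Glue these fields with a partition of unity in $E$, as above, and take $\pi=X\wedge Y$.
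\end{proof}

\begin{remark}[Sharpness of the regularity]\label{sharp}
Take $H=\frac12(x^2+p^2)+S$ and $F=-\lambda(H)p$, where $\lambda$ is a nonconstant function with values in $(0,2)$. After a linear change of $(x,p)$ depending smoothly on $E=H$,
\[
\bX=-\tfrac12(y_1\partial_1+y_2\partial_2)+\nu(E)\,\Theta,\qquad \Theta=y_1\partial_2-y_2\partial_1,\qquad \nu=\sqrt{\lambda^{-2}-\tfrac14}.
\]
The eigenvalues $-\frac12\pm i\nu(E)$ vary, so there is no integrable Dirac formulation of class $C^2$. However, $Y=\partial_E-2\nu'(E)\log|y|\,\Theta$ satisfies \eqref{symmetry} for $y\ne0$, and
\[
X\wedge Y=\lambda(E)\big(\bX\wedge\partial_E+\nu'(E)\,|y|^2\log|y|\ \partial_1\wedge\partial_2\big)
\]
is locally of class $C^{1,\alpha}$ for every $\alpha<1$. By continuity it satisfies the Jacobi identity everywhere.
\end{remark}

\section{Integrable Dirac formulations on the thermodynamic phase space}\label{Sec_3}

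We return to the systems \eqref{system}--\eqref{firstlaw}. In this section no equilibrium is assumed to exist.

\subsection{Hamilton-Dirac formulation}

\paragraph{The lifted dynamics.}
We use coordinates $(q,s,p,\Gamma)$ on $T^*\cQ$, where $-\Gamma^A$ is the momentum conjugate to $s_A$. The canonical form is
\[
\Omega=dq^i\wedge dp_i+d\Gamma^A\wedge ds_A .
\]
We supplement \eqref{system} by
\begin{equation}\label{displacement}
\dot\Gamma^A=\frac{\partial H}{\partial s_A},
\end{equation}
so that the $\Gamma^A$ are the thermodynamic displacements of \citet{GBYo2017}. Let $\tX$ be the resulting vector field on $T^*\cQ$. A direct computation and the first law \eqref{firstlaw} give
\begin{equation}\label{beta}
\ii_{\tX}\Omega=\dd H-\beta,\qquad \beta(\tX)=0,\qquad\text{where}\quad \beta:=F_i\,dq^i+J_A\,d\Gamma^A .
\end{equation}

Since $\dot\Gamma^1=T>0$, an orbit of $\tX$ meets $\Sigma=\{\Gamma^1=0\}$ at most once, and transversally. Let $\cU$ be the union of the orbits that meet $\Sigma$. The flow identifies $\cU$ with an open set of pairs $(t,z)\in\R\times\Sigma$, where $t$ runs over the interval of existence of the orbit of $z$. In particular $\cU$ is open.

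The displacements are obtained by quadrature. Hence every maximal solution of \eqref{system} lifts to $\cU$ on its whole interval of existence; one only has to choose the additive constant so that $\Gamma^1=0$ at some instant. If $X/T$ is complete, then $\cU=T^*\cQ$.

\paragraph{The symplectic form.}
In the coordinates $(t,z)$ we have $\tX=\partial_t$. By \eqref{beta}, $\beta$ has no $dt$ component, that is, $\beta(t,z)\in T_z^*\Sigma$. We define
\begin{equation}\label{omega}
\kappa(t,z):=\int_0^t\beta(t',z)\,dt',\qquad \omega:=\Omega+\dd\kappa,\qquad \theta:=p_i\,dq^i-\Gamma^Ads_A-\kappa ,
\end{equation}
so that $\omega=-\dd\theta$. We also write $W=F_i\,\partial_{p_i}+J_A\,\partial_{s_A}$ for the irreversible part of $X$.

\begin{theorem}\label{thmA}
Consider a discrete system \eqref{system}--\eqref{firstlaw} with $T>0$. The form $\omega$ is the unique closed two-form on $\cU$ that satisfies $\ii_{\tX}\omega=\dd H$ and has the same pullback to $\Sigma$ as $\Omega$. It is symplectic, and $\omega=\Omega$ if $F=0$ and $J=0$. For a curve $\zeta(t)\in\cU$, the following statements are equivalent:
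\begin{itemize}
\item $\zeta(t)$ satisfies \eqref{system} and \eqref{displacement}.
\item $\zeta(t)$ satisfies the Hamilton-Dirac system $(\dot\zeta,\dd H)\in D_\omega$, for the integrable Dirac structure $D_\omega$.
\item $\zeta(t)$ satisfies $\delta\int_{t_1}^{t_2}\big[\langle\theta,\dot\zeta\rangle-H\big]dt=0$ for all variations with fixed endpoints, on each compact interval $[t_1,t_2]$.
\end{itemize}
Moreover, at the points of $\Sigma$, the Poisson bracket of $\omega$ is given on functions $g,h$ of $(q,p,s)$ by
\begin{equation}\label{trace}
\{g,h\}=\frac{\partial g}{\partial q^i}\frac{\partial h}{\partial p_i}-\frac{\partial g}{\partial p_i}\frac{\partial h}{\partial q^i}
+\frac1T\Big(W(g)\frac{\partial h}{\partial s_1}-W(h)\frac{\partial g}{\partial s_1}\Big).
\end{equation}
\end{theorem}

\begin{proof}
Write $\dd_z$ for the exterior derivative at fixed $t$. Then $\dd\kappa=dt\wedge\beta+\dd_z\kappa$. Hence $\ii_{\tX}\dd\kappa=\beta$, and \eqref{beta} gives $\ii_{\tX}\omega=\dd H$. At the points of $\Sigma$ we have $\dd_z\kappa=0$ and $dt=d\Gamma^1/T$, so that
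\begin{equation}\label{onSigma}
\omega=\Omega+\frac1T\,d\Gamma^1\wedge\beta\qquad\text{at the points of }\Sigma .
\end{equation}
In particular $\omega$ and $\Omega$ have the same pullback to $\Sigma$.

By Cartan's formula, any closed two-form whose contraction with $\tX$ is $\dd H$ is invariant under the flow. At the points of $\Sigma$ it is determined by this contraction and by its pullback, since $\tX$ is transversal to $\Sigma$. This proves uniqueness. If $F$ and $J$ vanish, so do $\beta$ and $\kappa$.

By invariance, it suffices to check nondegeneracy at the points of $\Sigma$. We have $\ii_W\Omega=-\beta$ and $\ii_{\partial_{s_1}}\Omega=-d\Gamma^1$. Both $\beta$ and $d\Gamma^1$ vanish on $W$ and on $\partial_{s_1}$. So, for a tangent vector $w$ at a point of $\Sigma$, \eqref{onSigma} gives
\begin{equation}\label{inverse}
\ii_{w'}\omega=\ii_w\Omega,\qquad\text{where}\quad w':=w+\frac1T\big(d\Gamma^1(w)\,W-\beta(w)\,\partial_{s_1}\big).
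\end{equation}
Every covector is of the form $\ii_w\Omega$, hence of the form $\ii_{w'}\omega$. Thus $\omega$ is nondegenerate.

Now let $w$ be the Hamiltonian vector field of $h(q,p,s)$ for $\Omega$. Then $d\Gamma^1(w)=\partial h/\partial s_1$ and $\beta(w)=W(h)$. So \eqref{inverse} yields \eqref{trace} for $\{g,h\}=w'(g)$.

Finally, the second and the third statements both say that $\ii_{\dot\zeta}\omega=\dd H$. Since $\omega$ is nondegenerate, this means $\dot\zeta=\tX$.
\end{proof}

\paragraph{Relation with the almost Dirac formulation.}
The right hand side of \eqref{trace} defines a bivector on $N$. Since $W(H)=0$, it sends $\dd H$ to $X$. Its graph is thus a Dirac formulation on $N$, in general not integrable, for simple and non-simple systems. For $r=1$, the graph consists of the vectors $(\dot q,\dot S,\dot p)$ and covectors $\alpha\,dq+\mathcal T\,dS+u\,dp$ such that
\begin{equation}\label{GBY}
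(\dot p+\alpha)\,T=\mathcal T F,\qquad T\dot S=-\langle F,\dot q\rangle,\qquad u=\dot q .
\end{equation}
This is exactly the Dirac structure $D_{\Delta_N}$ of \citet[\S4.2]{GBYo2018}. Their Hamilton-Dirac theorem is therefore recovered by evaluating Theorem \ref{thmA} at $\Gamma=0$.

\subsection{Lagrange-Dirac formulation and extensions}

Suppose that $H$ is the partial Legendre transform of a Lagrangian $L(q,v,s)$ which is hyperregular in $v$. The Dirac differential of $L$ is the covector
\[
\mathbf d_DL=-\frac{\partial L}{\partial q}\,dq-\frac{\partial L}{\partial s}\,ds+v\,dp\qquad\text{at the points where } p=\frac{\partial L}{\partial v},
\]
and at these points it equals $\dd H$. So the Lagrange-Dirac system $(\dot\zeta,\mathbf d_DL)\in D_\omega$ is also equivalent to the statements of Theorem \ref{thmA}.

The same holds for the generalized energy $\mathcal E=\langle p,v\rangle-L$. Pull $\omega$ back to the space of pairs $(\zeta,v)$ with $\zeta\in\cU$ and $v\in T_qQ$. The graph of this closed form is integrable. The $dv$ component of the Dirac system for $\mathcal E$ is $p=\partial L/\partial v$, and where this holds we have $\dd\mathcal E=\dd H$.

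\begin{remark}[Open systems]\label{open}
Let $H$, $F$ and $J$ depend on time, and suppose that the left hand side of \eqref{firstlaw} equals an external power $P^{\rm ext}$. Add time as a mechanical coordinate $q^0$ with momentum $p_0$, as in \citet{GBYo2020}. Replace $H$ by $H+p_0$ and $F$ by $F-P^{\rm ext}dq^0$. Then $\dot q^0=1$ and \eqref{firstlaw} holds, so Theorem \ref{thmA} applies.
\end{remark}

\begin{remark}[Constraints and degenerate Lagrangians]\label{one}
Suppose only that the equations reduce to a vector field $X$ on some manifold $N$, with a first integral $H$ that has no critical points. Put $\tX=X+\partial_t$ on $N\times\R$. Choose $Y_0$ on $N\times\{0\}$ with $Y_0(H)=1$, and transport it by the flow of $\tX$ to a field $Y$ on the union of the orbits through $N\times\{0\}$. Hojman's tensor $\tX\wedge Y$ is Poisson and sends $\dd H$ to $\tX$. So one auxiliary variable always suffices, although this structure has no canonical limit in general.
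\end{remark}

\section{Integrable Dirac formulations on the state space}\label{Sec_4}

We now consider simple systems with $n\ge1$, on $N=T^*Q\times\R$. As seen above, a Lagrange-Dirac system on $N$ with hyperregular Lagrangian is the Dirac system generated by $H$. The results of this section therefore cover both descriptions.

\paragraph{The induced Dirac structure.}
We begin with the structure \eqref{GBY} itself.

\begin{proposition}\label{never}
Let the Lagrangian be hyperregular in $v$, and suppose that the second law $\langle F,v\rangle\le0$ holds. Then the Dirac structure \eqref{GBY} is integrable if and only if $F=0$.
\end{proposition}

\begin{proof}
If $F=0$, it is the graph of the canonical Poisson tensor of $T^*Q$. Conversely, suppose that it is integrable. By \eqref{bracket}, its projection $\Delta=\ker(T\,dS+F_i\,dq^i)$ to $TN$ is involutive. The fields $\partial_{p_j}$ and $\partial_{q^i}-(F_i/T)\partial_S$ lie in $\Delta$. Their bracket is $-\partial_{p_j}(F_i/T)\,\partial_S$, which lies in $\Delta$ only if it vanishes. So $F/T$ does not depend on $p$. Since $v$ ranges over all of $T_qQ$, the inequality $\langle F/T,v\rangle\le0$ forces $F=0$.
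\end{proof}

The same argument applies to the other Dirac structures of \citet[\S\S3--4]{GBYo2018}, with $\partial_v$ in place of $\partial_p$ on the Pontryagin bundles.

\paragraph{Arbitrary Dirac structures.}
Consider
\begin{equation}\label{natural}
L=\tfrac12\langle M(q)v,v\rangle-U(q,S),\qquad F=-\lambda(q,S)v,
\end{equation}
with $M$ and $\lambda$ symmetric and positive definite. Let $q_*(S)$ be a smooth family of minima of $U(\cdot,S)$ with positive definite Hessian $U_{qq}$, for $S$ in an open interval.

The states $(q_*(S),0,S)$ are equilibria. Along them $dE/dS=T>0$, so they can be parametrized by the energy. At such a state $\dd H=T\,dS$, and the linearization on $\ker\dd H$ is
\[
A=\begin{pmatrix}0&M^{-1}\\-U_{qq}&-\lambda M^{-1}\end{pmatrix}.
\]
An eigenvalue $\mu$ satisfies $(\mu^2M+\mu\lambda+U_{qq})u=0$ for some complex $u\ne0$. Pairing with $\bar u$ gives a quadratic equation for $\mu$ with positive coefficients, so $\re\mu<0$. We thus have a stable branch, and Theorem \ref{thmB} applies. Note that
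\begin{equation}\label{delta}
\delta:=\det\bA=\frac{\det(M^{-1}U_{qq})}{\big(\tr M^{-1}\lambda\big)^{2n}} .
\end{equation}

\begin{theorem}\label{thmC}
Consider a simple system \eqref{natural} and a branch of nondegenerate minima as above.
\begin{itemize}
\item[\rm(a)] If $\delta$ is not constant along the branch, there is no integrable Dirac formulation of class $C^2$ on any neighborhood of the branch in $N$. In particular, among the friction laws $h(S)\lambda$ with $h>0$, at most one, up to a constant factor along the branch, admits such a formulation.
\item[\rm(b)] If $n=1$ and $\delta$ is a constant different from $j/(j+1)^2$ for all integers $j\ge2$, then $X$ is the Hamiltonian vector field of $H$ for a Poisson structure on the whole basin.
\item[\rm(c)] Whatever $\delta$ is, no symplectic form on $\cB\times\R\subset T^*\cQ$ that is invariant under translations of $\Gamma$ makes $\tX$ the Hamiltonian vector field of $H$.
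\end{itemize}
\end{theorem}

\begin{proof}
(a) Similar maps have the same determinant, so the first claim follows from the last assertion of Theorem \ref{thmB}. Replacing $\lambda$ by $h\lambda$ multiplies \eqref{delta} by $h^{-2n}$, which gives the second.

(b) The $2\times2$ matrix $\bA(E)$ is never scalar, and its characteristic polynomial is $\mu^2+\mu+\delta$. So its similarity class is constant. A resonance can occur only if the roots are real and their ratio is an integer $j\ge2$, that is, if $\delta=j/(j+1)^2$. Corollary \ref{linear} applies.

(c) For such a form, the bracket of two functions independent of $\Gamma$ is independent of $\Gamma$. This defines a Poisson structure on $\cB$ for which $H$ generates $X$. At each point it is the restriction of a nondegenerate skew form in dimension $2n+2$ to a hyperplane, so it has rank $2n>0$. But by Theorem \ref{thmB} it vanishes on the branch.
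\end{proof}

\begin{remark}[On the reversible limit]
Part (c) shows that the dependence of $\omega$ on the thermal displacement cannot be removed by a better construction. Also, when Poisson structures on $N$ do exist, they vanish at the equilibria. They therefore cannot converge to the canonical Poisson structure as the friction is scaled to zero.
\end{remark}

\section{Examples}\label{Sec_5}

Theorem \ref{thmA} applies to each of the following systems. We examine the criterion on their state spaces.

\paragraph{The loaded piston.}
We take the one-cylinder system of \citet{GBYo2018} and add a constant load $P>0$, so that it has equilibria. For a piston of mass $M$ at position $x>0$,
\[
H=\frac{p^2}{2M}+U+Px,\qquad U=U_0\,e^{S/(cN_0R)}x^{-1/c},\qquad T=\frac{U}{cN_0R},\qquad F=-\lambda\frac pM .
\]
The equilibria are given by $p=0$ and $Px=N_0RT$. There $U_{xx}=(c+1)P^2/(cN_0RT)$, so
\[
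\delta=\frac{(c+1)MP^2}{cN_0R}\cdot\frac{1}{T\lambda^2}.
\]
For constant $\lambda>0$, Theorem \ref{thmC}(a) excludes every integrable Dirac formulation of class $C^2$ near any equilibrium.

For $\lambda=\lambda_0T^{-1/2}$, consider the scaling field
\[
Z=x\,\partial_x+\tfrac12\,p\,\partial_p+(c+1)N_0R\,\partial_S .
\]
It satisfies $Z(U)=U$, $Z(H)=H$ and $[Z,X]=-\frac12X$. Hence $\pi=H^{-1}X\wedge Z$ is a Poisson structure on the whole state space, with $\pi^\sharp\dd H=X$.

\paragraph{Heat conduction.}
Consider three bodies of equal heat capacity $C$ in a chain. This is a non-simple system with $Q$ a point, $s=(S_1,S_2,S_3)$ and $H=C(T_1+T_2+T_3)$. The equations are
\[
C\dot T_1=\sigma_1(T_2-T_1),\qquad C\dot T_3=\sigma_2(T_2-T_3),\qquad \dot T_2=-\dot T_1-\dot T_3,
\]
where the conductances $\sigma_i>0$ depend on the temperatures. The states of uniform temperature form a stable branch, on which
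\[
\tr A=-\frac{2(\sigma_1+\sigma_2)}{C},\qquad \det A=\frac{3\sigma_1\sigma_2}{C^2},\qquad \det\bA=\frac{3\sigma_1\sigma_2}{4(\sigma_1+\sigma_2)^2}.
\]
An integrable formulation thus requires $\sigma_1/\sigma_2$ to be constant along the branch. This fails if $\sigma_1$ is constant and the second link is radiative, since then $\sigma_2$ is proportional to $T^3$ at equilibrium. If both conductances are constant, $Y=(3C)^{-1}\sum_i\partial_{T_i}$ satisfies \eqref{symmetry}, and $X\wedge Y$ is Poisson.

\paragraph{Chemical reactions.}
The Lagrangian $L=-U(\psi,S)$ of \citet[\S5]{GBYo2018} is degenerate. We regard the extents of reaction $\psi\in\R^m$ as thermodynamic variables, with $Q$ a point and $H=U$. For a symmetric positive definite matrix $\lambda$, the equations are
\[
\dot\psi=-\lambda^{-1}U_\psi,\qquad T\dot S=\langle U_\psi,\lambda^{-1}U_\psi\rangle ,
\]
which are of the form \eqref{system}--\eqref{firstlaw}. Nondegenerate minima of $U(\cdot,S)$ form a stable branch with $A=-\lambda^{-1}U_{\psi\psi}$.

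For a single reaction we have $\bA=-1$ and $k=1$, so a Poisson formulation always exists on the basin. For several reactions, $A$ is diagonalizable with real spectrum. The ratios of the relaxation times must then be independent of the energy. By Corollary \ref{linear}, this is also sufficient in the absence of resonances.

\paragraph{Conclusion.}
The Dirac formulation of discrete thermodynamic systems can always be made integrable on the thermodynamic phase space, with the energy as Hamiltonian and with the canonical form as reversible limit. The symplectic form is defined through the flow, and in general we have no closed expression for it. On the basin of a stable branch, the least number of auxiliary variables needed for an integrable formulation is zero or one, and Theorem \ref{thmB} decides which.

The criterion concerns nondegenerate equilibria parametrized by the energy alone. Further conserved quantities, such as total mole numbers, must first be fixed. We have not classified the Poisson structures on the larger space for which these quantities are not Casimir functions. Nor have we treated implicit systems that do not reduce to a vector field, or continuum systems.

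\begin{thebibliography}{99}

\bibitem[Arnold(1988)]{Ar1988}
V.~I. Arnold, \emph{Geometrical Methods in the Theory of Ordinary Differential Equations}, 2nd ed., Springer, 1988.

\bibitem[Avenda\~no-Camacho et~al.(2022)]{AGRV2022}
M.~Avenda\~no-Camacho, C.~C. Garc\'ia-Mendoza, J.~C. Ru\'iz-Pantale\'on and E.~Velasco-Barreras, Geometrical aspects of the Hamiltonization problem of dynamical systems, \emph{SIGMA} \textbf{18} (2022), 038. arXiv:2103.00458.

\bibitem[Courant(1990)]{Co1990}
T.~J. Courant, Dirac manifolds, \emph{Trans. Amer. Math. Soc.} \textbf{319} (1990), 631--661.

\bibitem[Dufour and Zung(2005)]{DuZu2005}
J.-P. Dufour and N.~T. Zung, \emph{Poisson Structures and Their Normal Forms}, Progress in Mathematics 242, Birkh\"auser, 2005.

\bibitem[Gay-Balmaz and Yoshimura(2017)]{GBYo2017}
F.~Gay-Balmaz and H.~Yoshimura, A Lagrangian variational formulation for nonequilibrium thermodynamics. Part I: Discrete systems, \emph{J. Geom. Phys.} \textbf{111} (2017), 169--193.

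\bibitem[Gay-Balmaz and Yoshimura(2018)]{GBYo2018}
F.~Gay-Balmaz and H.~Yoshimura, Dirac structures in nonequilibrium thermodynamics, \emph{J. Math. Phys.} \textbf{59} (2018), 012701. arXiv:1704.03935.

\bibitem[Gay-Balmaz and Yoshimura(2020)]{GBYo2020}
F.~Gay-Balmaz and H.~Yoshimura, Dirac structures in nonequilibrium thermodynamics for simple open systems, \emph{J. Math. Phys.} \textbf{61} (2020), 092701. arXiv:1907.13211.

\bibitem[Gay-Balmaz and Yoshimura(2023)]{GBYo2023}
F.~Gay-Balmaz and H.~Yoshimura, Systems, variational principles and interconnections in nonequilibrium thermodynamics, arXiv:2306.12328.

\bibitem[Hojman(1996)]{Ho1996}
S.~A. Hojman, The construction of a Poisson structure out of a symmetry and a conservation law of a dynamical system, \emph{J. Phys. A} \textbf{29} (1996), 667--674.

\bibitem[Kol\'a\v{r} et~al.(1993)]{KoMiSl1993}
I.~Kol\'a\v{r}, P.~W. Michor and J.~Slov\'ak, \emph{Natural Operations in Differential Geometry}, Springer, 1993.

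\bibitem[Kupka(1964)]{Ku1964}
I.~Kupka, The singularities of integrable structurally stable Pfaffian forms, \emph{Proc. Nat. Acad. Sci. USA} \textbf{52} (1964), 1431--1432.

\bibitem[Kupriyanov et~al.(2005)]{KuLySh2005}
V.~G. Kupriyanov, S.~L. Lyakhovich and A.~A. Sharapov, Deformation quantization of linear dissipative systems, arXiv:quant-ph/0505023.

\bibitem[Perlick(1992)]{Pe1992}
V.~Perlick, The Hamiltonization problem from a global viewpoint, \emph{J. Math. Phys.} \textbf{33} (1992), 599--606.

\bibitem[Sternberg(1957)]{St1957}
S.~Sternberg, Local contractions and a theorem of Poincar\'e, \emph{Amer. J. Math.} \textbf{79} (1957), 809--824.

\bibitem[Weinstein(1997)]{We1997}
A.~Weinstein, The modular automorphism group of a Poisson manifold, \emph{J. Geom. Phys.} \textbf{23} (1997), 379--394.

\bibitem[Whittaker(1937)]{Wh1937}
E.~T. Whittaker, \emph{A Treatise on the Analytical Dynamics of Particles and Rigid Bodies}, 4th ed., Cambridge University Press, 1937.

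\bibitem[Yoshimura and Gay-Balmaz(2019)]{YoGB2019}
H.~Yoshimura and F.~Gay-Balmaz, Dirac structures and port-Lagrangian systems in thermodynamics, arXiv:1907.00373.

\bibitem[Yoshimura and Gay-Balmaz(2022)]{YoGB2022}
H.~Yoshimura and F.~Gay-Balmaz, Hamiltonian variational formulation for nonequilibrium thermodynamics of simple closed systems, arXiv:2204.00730.

\end{thebibliography}

\end{document}
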